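# Optimal Reconstruction and Stable Prediction of Oscillating Time Series from Turning Point Magnitudes and Trend Durations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that the peaks and troughs of an oscillating time series can be predicted from earlier turning point magnitudes and trend durations. We prove this and determine what the durations contribute. For almost every observable of a generic $d$-dimensional flow, $d$ consecutive turning points determine the state, and no cross-section is needed. With enough magnitudes, the worst-case prediction error from neighbors at distance $\varepsilon$ is of order $\varepsilon$ if at least $d-1$ durations are used, $\varepsilon^{1/2}$ if $d-2$ are used, and $\varepsilon^{1/(d+1)}$ if fewer are used. Neither the number of turning points nor the exponents can be improved in general. The upper bounds extend to fractal attractors.

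## I. Introduction

In many oscillating time series, the quantities to be forecast are the heights and times of the coming peaks and troughs. Local models forecast by finding similar past states [1], and for uniformly spaced samples they are justified by embedding theorems. On an attractor of box-counting dimension $D$, more than $2D$ samples of a typical observable determine the state [2,3]. About half as many suffice for almost sure prediction [4], and the conditioning of the reconstruction was studied in [5].

A more economical reconstruction keeps only the extrema, as in peak-to-peak dynamics [6]. Kugiumtzis [7] built local models on turning point magnitudes and reported no gain from adding the times. Kugiumtzis and Vlachos [8] added the trend durations. Their turning point models outperformed the standard local model, with a gain from the durations that depended on the system. Both studies rest on numerical evidence.

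The closest theory concerns intervals between events. Sauer treated integrate-and-fire sampling [9], Hegger and Kantz interpreted intervals as state space observables [10], and Huke and Broomhead proved embedding theorems for several non-uniform sampling schemes [11]. These approaches work with a smooth map from one event to the next. Recent stability results for non-uniform delays concern linear systems [12]. For turning points a smooth map is generally unavailable, because a peak and a trough can be created together at a horizontal inflection. The reconstructed point is then a discontinuous function of the state.

Here we prove that the reconstruction of [8] is nevertheless one-to-one, with the optimal number of coordinates, and we find the sharp modulus of continuity of its inverse. The results cover all turning points, including degenerate ones, and show that durations give a stability that no number of magnitudes can give. We use the prevalence method of [3]. The bound on multiplicities in Lemma 2 and the use of polynomial models along an orbit have counterparts in Katz's theory of traversally generic flows [13].

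## II. State Space Reconstruction from Magnitudes and Durations

Let $X$ be a smooth vector field, with flow $\varphi_t$, on a manifold $\mathcal M\subset\mathbb R^N$ of dimension $n\ge2$. Let $A$ be a compact invariant set that does not consist only of equilibria. Denote its upper box-counting dimension by $D$, and put $\nu=\lfloor D\rfloor$. When $A=\mathcal M$ we write $d=n=D=\nu$. We assume that $A$ contains at most countably many periodic orbits, which is generic by the Kupka–Smale theorem.

A smooth observable $h$ gives the signal $x_p(t)=h(\varphi_tp)$. A *turning time* is a strict local extremum of $x_p$. Fix $0\le m_z<m_y$, and write $m=m_y$ and $j=m_z+1$. Let $\Sigma$ be the set of $p\in A$ that have a *window* of consecutive turning times $0=t_1>\dots>t_m$, with $x_p$ monotone between them. The reconstructed point is

$$
\mathbf w(p)=[y_1,\dots,y_{m_y},z_1,\dots,z_{m_z}],\qquad y_i=x_p(t_i),\quad z_i=t_i-t_{i+1}.
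$$

We call the indices $i\le j$ *timed*, since $\mathbf w$ determines their times.

"Almost every observable" has the following meaning. Fix any smooth $h_0$, and add to it a polynomial on $\mathbb R^N$ of degree at most $2m(m+2)$ with coefficient vector $c$. The assertion then holds for Lebesgue almost every $c$.

**Theorem 1.** *If*

$$
m_y+m_z>2D-2, \tag{1}
$$

*then $\mathbf w$ is one-to-one on $\Sigma$ for almost every observable. Hence all future turning points are functions of $\mathbf w$.*

For $A=\mathcal M$ we may take $(m_y,m_z)=(d,d-1)$. Thus $d$ turning points suffice, whereas the classical theorem uses $2d+1$ samples. Condition (1) implies $m>D-\frac12$, and so $m\ge\nu$.

The proofs compare the number of equations with the dimension of the set of unknowns.

**Lemma 1.** *Let $Z$ be a $\sigma$-compact subset of a manifold, with Hausdorff dimension less than $E$. Let $B(\zeta)c=\beta(\zeta)$ be a system of $E$ linear equations that depends smoothly on $\zeta$ and has rank $E$ on $Z$. For almost every $c$, no $\zeta\in Z$ satisfies it.*

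*Proof.* Cover $Z$ by countably many compact pieces, on each of which some fixed $E$ columns of $B$ are independent. Fix the coordinates of $c$ that belong to the other columns. The remaining coordinates of a solution lie in a Lipschitz image of the piece, which is null in $\mathbb R^E$. Fubini's theorem gives the claim. ∎

For $v\in T_p\mathcal M$ not parallel to $X(p)$, put $u_{p,v}(t)=dh(D\varphi_t v)$. In suitable flow box coordinates at $\varphi_sp$, the numbers $x_p^{(l)}(s)$ and $u_{p,v}^{(l)}(s)$ are the partial derivatives $\partial_t^lh$ and $\partial_t^l\partial_1h$. By Hermite interpolation, our polynomials have arbitrary derivatives up to order $m+1$ at any $2m$ distinct points. Different derivatives of these two kinds, at distinct points, are therefore independent linear functions of $c$. Only countably many systems occur below, so one null set of $c$ covers them all.

**Lemma 2.** *Under (1), almost every observable has the following properties.*

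*(a) Suppose $p\in A$ is neither periodic nor an equilibrium, and $x_p'$ has zeros of orders $\mu_1,\dots,\mu_r$ at distinct times. Then $\sum_a(\mu_a-1)\le\nu-1$.*

*(b) On periodic orbits in $A$, all zeros of $x_p'$ are simple. Distinct turning states on periodic orbits have distinct magnitudes.*

*(c) Suppose $m\ge n-1$ and the linearized return map of each periodic orbit in $A$ has distinct eigenvalues. For a window on a periodic orbit and $v$ not parallel to $X(p)$, some $u_{p,v}(t_i)$ is nonzero.*

*Proof.* (a) Otherwise, after lowering orders and discarding simple zeros, there are $r\le\nu$ times with $\sum(\mu_a-1)=\nu$. Shift the first time to zero. We have $\nu+r$ equations on unknowns of dimension at most $D+r-1<\nu+r$.

(b) Fix one or two periodic orbits. A multiple zero means two equations in one unknown. Equal magnitudes at two distinct turning states mean three equations in two unknowns.

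(c) Fix the orbit and a base point $p_0$. Let $R$ be the linearized return map on $V=T_{p_0}\mathcal M/\mathbb RX(p_0)$. Suppose the window visits $q$ distinct points, its first $q$ being $\varphi_{\theta_a}p_0$. Put $\ell_a=dh\circ D\varphi_{\theta_a}\in V^*$.

The turning points are consecutive, so the $m$ functionals in question are $\ell_aR^{-b}$ for $0\le b<b_a$. Here the $b_a$ depend only on $m$ and $q$, and $\sum b_a=m$. Since $R$ has distinct eigenvalues, there is an $\ell$ for which $\ell,\ell R^{-1},\dots,\ell R^{-(n-2)}$ is a basis of $V^*$. The choice $\ell_a=\ell R^{-(b_1+\dots+b_{a-1})}$ makes the functionals span $V^*$. Hence the tuples for which they fail to span form a proper algebraic subset $\mathcal B$ of $(V^*)^q$.

The relations $dh\circ D\varphi_{\theta_a}=\ell_a$ are $nq$ independent equations. Their unknowns lie in $\mathbb R^q\times\mathcal B$, which has dimension at most $nq-1$. ∎

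We prove Theorem 1 in a stronger form that lets turning points collide. A *generalized window* consists of a non-equilibrium $p\in A$ and times $0=t_1\ge\dots\ge t_m$ such that:

- $x_p$ is monotone on each $[t_{i+1},t_i]$;
- a time repeated $k$ times is a zero of $x_p'$ of order at least $k$.

By Rolle's theorem, a limit of windows of bounded length is a generalized window, provided the limit state is not an equilibrium.

The indices that share a time form a *cluster*. We denote the cluster times by $0=s_1>\dots>s_r$, the cluster sizes by $k_a$, and the numbers of timed indices in them by $\kappa_a$. A cluster is timed if $\kappa_a>0$. Thus $\sum k_a=m$ and $\sum\kappa_a=j$. By Lemma 2 the zeros of $x_p'$ are isolated, so $x_p$ is strictly monotone between clusters.

**Lemma 3.** *Under (1), for almost every observable, two generalized windows with the same $\mathbf w$ have the same state and the same times.*

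*Proof.* Mark the second window by tildes. We have $y_i=y_{i+1}$ exactly when $t_i=t_{i+1}$, so both windows have the same cluster sizes. If $\tilde p=p$, strict monotonicity gives $\tilde s_a=s_a$ by induction on $a$. Suppose then that $\tilde p\ne p$. By Lemma 2(b) the two states are not both periodic, so we may assume $p$ is not periodic.

*The states lie on different non-periodic orbits.* Let $r_0$ clusters be timed. Their times agree in the two windows, so the unknowns have dimension at most $2D+(r-1)+(r-r_0)$. There are $2m$ equations for the zeros of the derivatives and $r$ for the equal magnitudes. Since $m-r=\sum(k_a-1)\ge j-r_0$,

$$
(2m+r)-(2r-1-r_0)\ge m+j+1>2D .
$$

Lemma 1 excludes this case.

*The state $\tilde p$ is periodic or lies on the orbit of $p$.* The first window gives $m$ equations on unknowns of dimension at most $D+r-1$. Each distinct point of the second window that is not in the first adds one unknown, its position along the orbit, and one equation, the vanishing of the derivative.

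We claim that the $r$ magnitude equations are independent. For periodic $\tilde p$ this is clear, since each involves the value of $h$ at its own point of the first window. Now let $\tilde p=\varphi_\sigma p$ with $\sigma\neq0$, and consider the increasing injection $s_a\mapsto\sigma+\tilde s_a$. A fixed point would propagate to $a=1$ by strict monotonicity, and would give $\sigma=0$. The map therefore has no fixed points and, being increasing, no cycles. So the pairs of points whose magnitudes are equated are the edges of a forest, which proves the claim.

Lemma 1 now excludes this case too, because $m+r>D+r-1$. ∎

Theorem 1 follows at once.

## III. Stability of Dynamic Regression Prediction

A local model uses nearby reconstructed points, so we need a quantitative form of Theorem 1. Let $\Omega\subset A$ be compact and free of equilibria. Let $\Sigma(\Omega,L)$ consist of the $p\in\Sigma\cap\Omega$ whose window has length at most $L$. Define

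$$
\alpha=\begin{cases}1,& m_z\ge\nu-1,\\ 1/2,& m_z=\nu-2,\\ 1/(\nu+1),& m_z\le\nu-3.\end{cases} \tag{2}
$$

**Theorem 2.** *Suppose that the linearized return map of each periodic orbit in $A$ has distinct eigenvalues, and that*

$$
m_y\ge n-1,\qquad m_y+m_z>\max\{2D-2,\;D+n-3\}. \tag{3}
$$

*If $m_z\le\nu-3$, suppose also that $m_y>D+n-3$. Then for almost every observable, and all $\Omega$ and $L$, there is a constant $C$ such that*

$$
|p-\tilde p|\le C\,|\mathbf w(p)-\mathbf w(\tilde p)|^{\alpha}\qquad\text{for all }p,\tilde p\in\Sigma(\Omega,L).
$$

For $A=\mathcal M$, condition (3) reduces to $m_y+m_z\ge2d-1$. The additional condition then restricts only the range $2\le m_z\le d-3$, which is empty for $d\le4$.

*Proof.* Suppose there is a sequence of pairs with $|p-\tilde p|/\varepsilon^\alpha\to\infty$, where $\varepsilon=|\mathbf w(p)-\mathbf w(\tilde p)|$. We suppress the sequence index and pass to subsequences freely. Then $\varepsilon\to0$. By Lemma 3, both windows converge to one generalized window, with state $p_0$ and cluster times $s_a$.

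**Local coordinates.** Take a local section $\iota(\xi)$, $\xi\in\mathbb R^{n-1}$, through $\iota(0)=p_0$ and orthogonal to $X(p_0)$. Write $p=\varphi_{\tau}\iota(\xi)$ and $\tilde p=\varphi_{\tilde\tau}\iota(\tilde\xi)$, and put

$$
\delta=|\tilde\xi-\xi|,\qquad\sigma=\tilde\tau-\tau .
$$

It suffices to show that $\delta+|\sigma|=O(\varepsilon^\alpha)$.

Let $G(\xi,t)=h(\varphi_t\iota(\xi))$. Write $g$, $\tilde g$ and $g_0$ for this function of $t$ at $\xi$, $\tilde\xi$ and $0$. The turning times of $g$ in the window are $\tau_i=\tau+t_i$, and those of $\tilde g$ are $\tilde\tau_i$. The durations give

$$
\tilde\tau_i=\tau_i+\sigma+O(\varepsilon)\qquad(i\le j). \tag{4}
$$

Let $\mu_a\ge k_a$ be the order of the zero of $g_0'$ at $s_a$. The Malgrange preparation theorem [14] gives $\partial_tG=U(\xi,t)Q_\xi(t)$ near $(0,s_a)$. Here $U$ is smooth and nonvanishing, $Q_\xi$ is a monic polynomial of degree $\mu_a$ with coefficients smooth in $\xi$, and $Q_0=(t-s_a)^{\mu_a}$. For the cluster under discussion, write $Q=Q_\xi$ and $\tilde Q=Q_{\tilde\xi}$. Their coefficients differ by $O(\delta)$.

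In each of three cases below we bound $\sigma$ in terms of $\delta+\varepsilon$, and then show that $\delta=O(\varepsilon)$. If the latter fails, we may assume that

$$
\varepsilon=o(\delta),\qquad(\tilde g-g)/\delta\to u=u_{p_0,v}, \tag{5}
$$

with convergence of all derivatives on compact intervals. The vector $v$ is orthogonal to $X(p_0)$ and can be normalized to unit length. The unknowns $(p_0,v,s_2,\dots,s_r)$ then range over a set of dimension at most

$$
\Delta=D+n+r-3 .
$$

**The magnitudes.** Assume (5). Suppose that $Q$ and $\tilde Q$ have only real roots, and that their smallest roots are $\tau_i$ and $\tilde\tau_i$ for the same index $i$. We claim that

$$
u(s_a)=0. \tag{6}
$$

By symmetry let $\tilde\tau_i\le\tau_i$. The function $|Q|$ decreases to the left of its smallest root. On $[\tilde\tau_i,\tau_i]$ we therefore have

$$
|Q|\le|Q(\tilde\tau_i)|=|Q(\tilde\tau_i)-\tilde Q(\tilde\tau_i)|=O(\delta).
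$$

The length of this interval tends to zero, so $g(\tilde\tau_i)-g(\tau_i)=o(\delta)$. Hence $\tilde y_i-y_i=\delta u(s_a)+o(\delta)$, which proves (6).

The claim applies whenever $\mu_a=k_a$. Thus under (5):

(∗) *Each cluster yields $k_a+1$ independent equations. Either $g_0'$ vanishes at $s_a$ to order at least $k_a+1$, or it vanishes to order $k_a$ and $u(s_a)=0$.*

If $p_0$ is periodic, then every $\mu_a=k_a=1$, and (6) contradicts Lemma 2(c). So we may assume that $p_0$ is not periodic when counting equations.

**Case I: some timed cluster has $\mu_a=\kappa_a$.** This case includes periodic $p_0$. It always occurs if $m_z\ge\nu-1$, since otherwise $\sum(\mu_a-1)\ge j\ge\nu$, contrary to Lemma 2(a).

In such a cluster all roots of $Q$ and $\tilde Q$ are timed. Comparing the sums of the roots and using (4) gives $\sigma=O(\delta+\varepsilon)$.

Assume (5). We may suppose that $\sigma/\delta\to\theta$. For $\hat g(t)=\tilde g(t+\sigma)$ we then have

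$$
(\hat g-g)/\delta\to\hat u=u+\theta g_0'=u_{p_0,\,v+\theta X(p_0)} .
$$

By (4), the timed turning times of $\hat g$ are $\tau_i+O(\varepsilon)$. Hence $(\hat g-g)(\tau_i)=O(\varepsilon)$ for $i\le j$, and $\hat u(s_a)=0$ in every timed cluster.

Take any $l\le\kappa_a$ timed turning times in such a cluster. The divided difference of $g'$ at these nodes is zero. That of $\hat g'$ is $O(\varepsilon)$, because divided differences of smooth functions are Lipschitz in their nodes, uniformly as the nodes merge. Dividing by $\delta$ and passing to the limit gives $\hat u^{(l)}(s_a)=0$.

Together with the zero of $g_0'$, each timed cluster thus yields $k_a+\kappa_a+1$ equations. The other clusters yield $k_a+1$ each by (∗), since $\hat u(s_a)=u(s_a)$. The total is $m+j+r$. By (3) this exceeds $\Delta+1$, which bounds the dimension of the unknowns including $\theta$. Lemma 1 excludes (5), so $\delta+|\sigma|=O(\varepsilon)$.

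**Case II: Case I fails and $m_z=\nu-2$.** Every timed cluster has $\mu_a\ge\kappa_a+1$. Since $\sum\kappa_a=\nu-1$, Lemma 2(a) forces $\mu_a=\kappa_a+1$ in all of them. Fix one timed cluster and drop its subscript. Besides its $\kappa$ timed roots, $Q$ has one further root $q$, necessarily real. There are two possibilities.

- If $k=\kappa+1$, then $q=\tau_{j+1}$ lies to the left of the timed roots. This happens in at most one cluster.
- If $k=\kappa$, then $q$ differs from the timed roots, since a double zero is not a turning time. So $q$ is a turning time that is not in the window. As $m\ge\nu>j$, the index $m$ belongs to an older cluster, and $q>\tau_m$. The window is consecutive, so $q>\tau_1$.

The same alternative holds for $\tilde Q$. In both alternatives, the hypothesis of (6) is satisfied.

Let $\bar\tau$ be the mean of the timed roots, let $b_1,\dots,b_\kappa$ be their deviations from $\bar\tau$, and put $\eta=q-\bar\tau$. Then $\tilde b_i=b_i+O(\varepsilon)$, and $\eta$ and $\tilde\eta$ have the same sign. Also $|b_i|\le\kappa|\eta|$, because $q$ lies on one side of all the timed roots.

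The mean of all roots of $Q$ is $e=\bar\tau+\eta/\mu$. Write

$$
Q(t+e)=t^\mu+\sum_{l=2}^{\mu}\gamma_lt^{\mu-l}.
$$

Each $\gamma_l$ is a homogeneous polynomial of degree $l$ in $(b,\eta)$, and

$$
\gamma_2=-\tfrac12\Big(\sum_i b_i^2+\tfrac{\kappa}{\mu}\eta^2\Big).
$$

Both $e$ and $\gamma_l$ are polynomials in the coefficients of $Q$, so they differ from $\tilde e$ and $\tilde\gamma_l$ by $O(\delta)$. With $\rho=|\eta|+|\tilde\eta|$, the formula for $\gamma_2$ gives

$$
|\tilde\eta-\eta|^2\le\rho\,|\tilde\eta-\eta|=|\tilde\eta^2-\eta^2|=O(\delta+\varepsilon). \tag{7}
$$

By (4), $\sigma=\tilde e-e-(\tilde\eta-\eta)/\mu+O(\varepsilon)$. Hence $\sigma^2=O(\delta+\varepsilon)$.

Assume (5). For $l\ge3$, homogeneity, (7) and $\rho\to0$ give

$$
\tilde\gamma_l-\gamma_l=O(\rho^{l-1}|\tilde\eta-\eta|)+O(\varepsilon)=o(\delta).
$$

The limit of $(\tilde Q-Q)/\delta$ is therefore a combination of $(t-s)^{\mu-1}$ and $(t-s)^{\mu-2}$. It follows that $u'$ vanishes at $s$ to order at least $\kappa-1$.

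Adding (6) and the zero of $g_0'$ of order $\kappa+1$, we obtain $2\kappa+1$ equations from each timed cluster. This equals $k+\kappa+1$, except in at most one cluster, where it is one less. With (∗) for the untimed clusters, there are at least $m+j+r-1$ equations. By (3) this exceeds $\Delta$. So $\delta=O(\varepsilon)$ and $\sigma=O(\varepsilon^{1/2})$.

**Case III: Case I fails and $m_z\le\nu-3$.** Under (5), statement (∗) gives $m+r$ equations, and $m+r>\Delta$ by the additional hypothesis. So $\delta=O(\varepsilon)$.

We have $m>D+n-3\ge2\nu-3\ge\nu\ge k_1$, so there is a second cluster. Fix $t_*\in(s_2,0)$. The magnitudes determine the total variation:

$$
\int_{t_*}^{\tau_1}|g'|\,dt=|y_{k_1}-g(t_*)|+\sum_{i<k_1}|y_i-y_{i+1}| .
$$

The same identity holds for $\tilde g$, and the right sides differ by $O(\delta+\varepsilon)$. Since $\tilde g'-g'=O(\delta)$, we obtain $\int_I|g'|=O(\varepsilon)$, where $I$ is the interval between $\tau_1$ and $\tilde\tau_1$. Its length is $|\sigma|$.

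Monic polynomials of a fixed degree $\mu$ have $L^1[0,1]$ norm bounded away from zero. Rescaling gives $\int_I|Q|\ge c_\mu|I|^{\mu+1}$ for some $c_\mu>0$. As $\mu_1\le\nu$, we conclude that $|\sigma|^{\nu+1}=O(\varepsilon)$.

In every case $\delta+|\sigma|=O(\varepsilon^\alpha)$, a contradiction. ∎

We now apply the theorem to the local average model. Let $p$ be the current state and let $p_1,\dots,p_K$ be its neighbors, all in $\Sigma(\Omega,L)$, with $|\mathbf w(p_l)-\mathbf w(p)|\le\varepsilon$. The number $\varepsilon$ may include errors in the recorded coordinates as well as the neighborhood radius.

A small extra oscillation can shift the numbering of a neighbor's future turning points. We therefore average the continuations first, and read the turning points from

$$
\hat x(t)=\frac1K\sum_{l=1}^Kx_{p_l}(t).
$$

The *curvature* of a turning point means the absolute value of the second derivative there.

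**Corollary.** *In the setting of Theorem 2, fix a horizon $H$. There is a constant $C$, independent of the states and of $K$, such that $|\hat x-x_p|\le C\varepsilon^\alpha$ on $[0,H]$. If $C\varepsilon^\alpha\le b^2\le1$, then each turning point of $x_p$ in $[0,H]$ with curvature at least $b$ has a counterpart of the same type in $\hat x$. The errors are at most $C\varepsilon^\alpha$ in magnitude and $C\varepsilon^\alpha/b$ in time. The same holds with $x_p$ and $\hat x$ interchanged.*

*Proof.* By Theorem 2 and smoothness of the flow, the $C^2$ distance between $\hat x$ and $x_p$ on $[-1,H+1]$ is at most $\omega=C_1\varepsilon^\alpha$. Let $B\ge1$ bound their third derivatives, and choose $C$ so that $\omega\le b^2/(8B)$.

On the interval of radius $4\omega/b$ around the turning time, $|x_p''|\ge b/2$. At its endpoints $x_p'$ has opposite signs and absolute value at least $2\omega$. So $\hat x$ has exactly one turning point in this interval, of the same type. The two magnitudes are extreme values over the interval, so they differ by at most $\omega$. The argument is symmetric in the two functions. ∎

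Suppose that all zeros of $x_p'$, from the present up to the turning point being predicted, are simple. For small $\varepsilon$ the numbering is then the same in every neighbor. Applying the corollary to each neighbor gives the same bounds for the unmodified local average model of [8].

## IV. Turning Point Prediction on Worst-Case Systems

The bounds are attained by examples inside a single flow box, so they are attained for every flow. Let $T_b(p)$ be the waiting time until the first future turning point with curvature at least $b$.

**Theorem 3.** *Let $A=\mathcal M$ be compact of dimension $d\ge2$, and let $X$ be any vector field that is not identically zero.*

*(a) If $m_y+m_z\le2d-2$, there is a nonempty $C^\infty$-open set of observables for which two states have the same $\mathbf w$ but different next magnitudes and different next durations.*

*(b) For every $(m_y,m_z)$ there is a nonempty $C^\infty$-open set of observables, each with the following property. There are $\Omega$, $L$ and $b,c_0,H>0$ such that, for all small $\varepsilon$, some $p,\tilde p\in\Sigma(\Omega,L)$ satisfy $|\mathbf w(p)-\mathbf w(\tilde p)|\le\varepsilon$, while each of*

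$$
|p-\tilde p|,\qquad|T_b(p)-T_b(\tilde p)|,\qquad\sup_{[0,H]}|x_p-x_{\tilde p}|
$$

*is at least $c_0\varepsilon^\alpha$. Here $\alpha$ is given by (2) with $\nu=d$.*

*Proof.* Choose a flow box with coordinates $(\xi,t)$, where $\xi\in\mathbb R^{d-1}$ and $X=\partial_t$. On a smaller box we can prescribe $h=G(\xi,t)$ freely.

(a) Give two orbits of the box the same signal for $t\le0$, with $m$ nondegenerate turning points ending at $0$. Give them nondegenerate next turning points that differ in both time and magnitude. Near these orbits, $\mathbf w$ is a smooth function of $\xi$, with

$$
\partial_\xi y_i=\partial_\xi G,\qquad\partial_\xi\tau_i=-\partial_\xi\partial_tG/\partial_t^2G
$$

at the turning times $\tau_i$. These derivatives can be prescribed arbitrarily. Since $m_y+m_z\le2d-2$, we can make $(\xi,\tilde\xi)\mapsto\mathbf w(\xi)-\mathbf w(\tilde\xi)$ a submersion at the chosen pair. Its zero then persists under small perturbations of $h$, and so does the difference between the next turning points.

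(b) Near the origin, take

$$
\partial_tG=t^d+\xi_1t^{d-2}+\dots+\xi_{d-1}.
$$

Let all other zeros of $\partial_tG(0,\cdot)$ be simple, with at least $m$ negative and at least one positive.

The Jacobian of $(\partial_tG,\dots,\partial_t^dG)$ with respect to $(\xi,t)$ is invertible at the origin. Every nearby observable therefore has a nearby zero of order $d$ with the same Jacobian property, and its other zeros on that orbit segment remain simple. Recenter at this point and write $\partial_tG=UQ_\xi$ by the preparation theorem. After shifting $t$ by a smooth function of $\xi$, the roots of $Q_\xi$ have sum zero.

By the Jacobian condition, the remaining $d-1$ coefficients of $Q_\xi$ are local coordinates for $\xi$. So any two real monic polynomials $Q,\tilde Q$ near $t^d$ with zero root sum occur on orbits $\xi,\tilde\xi$, and $\delta=|\tilde\xi-\xi|=O(\|\tilde Q-Q\|)$.

We choose all their roots of size $O(\rho)$, where $\rho\to0$. Then $\delta=O(\rho^2)$, and $\partial_tG=O(\rho^d)$ on both orbits for $t=O(\rho)$. Suppose the two windows end among these roots and contain equally many of them. Corresponding magnitudes then differ by

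$$
O(\delta+\rho^{d+1}). \tag{8}
$$

There are three choices of roots.

*Case $m_z\ge d-1$.* Give $Q$ the roots $\rho\,(i-\frac{d+1}2)$ for $1\le i\le d$, and give $\tilde Q$ twice these roots. End each window at the largest root. The reconstructed points differ by $O(\rho)$.

*Case $m_z=d-2$.* Give $Q$ the roots $\rho+i\rho^2$ and $\tilde Q$ the roots $2\rho+i\rho^2$, for $1\le i\le d-1$. Complete each with the negative root that makes the sum zero, and end each window at the largest root. The last $d-2$ durations agree exactly. By (8), the reconstructed points differ by $O(\rho^2)$.

*Case $m_z\le d-3$.* Put $\eta=\rho^{d+1}$, and give $Q$ the roots

$$
\lambda_i=\rho\lfloor(i-1)/2\rfloor+i\eta-\lambda,\qquad1\le i\le d,
$$

where $\lambda$ makes the sum zero. Obtain $\tilde Q$ by replacing $\lambda_1,\lambda_2$ with the complex pair $\frac12(\lambda_1+\lambda_2)\pm\sqrt{-1}\,\eta$. Then $\delta=O(\eta^2)$.

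End the first window at $\lambda_{d-2}$ and the second at $\lambda_d$. Up to these endpoints, the turning times near zero are $\lambda_1,\dots,\lambda_{d-2}$ on the first orbit and $\lambda_3,\dots,\lambda_d$ on the second. Since $\lambda_{i+2}-\lambda_i=\rho+2\eta$ for every $i$, the last $d-3$ durations agree exactly. By (8), the reconstructed points differ by $O(\rho^{d+1})$.

In all three cases the reconstructed points differ by $O(\rho^{1/\alpha})$, while the $t$-coordinates of the two current states differ by at least $\rho/2$. This gives the bound on $|p-\tilde p|$.

Choose $b$ below the curvature at the first positive simple zero of $\partial_tG(0,\cdot)$. For small $\rho$, this zero defines $T_b$ on both orbits, and its position differs between them by $O(\delta)=O(\rho^2)$. So the waiting times differ by at least $\rho/3$. Finally, at a fixed future time where $\partial_tG(0,\cdot)\ne0$, the signals differ by at least a constant times $\rho$. Taking $\rho$ to be a small multiple of $\varepsilon^\alpha$ completes the proof. ∎

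A predictor that knows $\mathbf w$ only to within $\varepsilon$ can receive the same input from both states in part (b). For one of them its error is at least $c_0\varepsilon^\alpha/2$. So no predictor, whether a local linear model or any other, has a better worst-case exponent than the local average in the corollary.

Table I lists the outcome in low dimensions. For a three-dimensional flow, five magnitudes give error $\varepsilon^{1/4}$, and further magnitudes do not improve this exponent. Three magnitudes and two durations, also five numbers, give error $\varepsilon$.

| $m_z$ | $d=2$ | $d=3$ | $d=4$ |
|---|---|---|---|
| 0 | $m_y=3,\ \alpha=1/2$ | $m_y=5,\ \alpha=1/4$ | $m_y=7,\ \alpha=1/5$ |
| 1 | $m_y=2,\ \alpha=1$ | $m_y=4,\ \alpha=1/2$ | $m_y=6,\ \alpha=1/5$ |
| 2 | | $m_y=3,\ \alpha=1$ | $m_y=5,\ \alpha=1/2$ |
| 3 | | | $m_y=4,\ \alpha=1$ |

*Table I. The least sufficient number of magnitudes $m_y$ and the sharp error exponent $\alpha$, for $A=\mathcal M$ of dimension $d$ and $m_z$ trend durations.*

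Fractal attractors can require fewer coordinates. For $A\subset\mathbb R^3$ with $2\le D<5/2$, Theorem 2 gives $\alpha=1$ with two magnitudes and one duration.

## V. Conclusion

For almost every observable of a generic $d$-dimensional flow, $d$ consecutive turning points with their trend durations determine the state with Lipschitz stability, even where peaks and troughs are created. Fewer turning points do not suffice in general. Magnitudes alone give the exponent $1/(d+1)$ for $d\ge3$, however many are used. This identifies a precise advantage of the bivariate reconstruction of [8] over the univariate one of [7].

The advantage concerns the worst case, which occurs near flat turning points, so it is compatible with the modest average gains reported in [8]. The theorems apply to finite-dimensional flows and to the exact extrema of a continuous signal, and a particular prescribed observable may be exceptional. For $A=\mathcal M$, the sharp exponent remains open only when $2\le m_z\le d-3$ and $2d-1-m_z\le m_y\le2d-3$.
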